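\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\li}{\operatorname{Li}_2}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics and zeros of the polynomials counting partitions into distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_n(w)$ be the polynomial that counts the partitions of $n$ into distinct parts by their number of parts. We show that the zero attractor of these polynomials is the negative real axis, answering a question of Bridges, Craig, Folsom and Rolen, and that the limiting distribution of the zeros is given by the square root of the analytically continued dilogarithm. Although the attractor is real, a positive proportion of the zeros of $Q_n$ are not real for every large $n$. This follows from an expansion of $Q_n$ near $(-1,0)$ to which every root of unity contributes.
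\end{abstract}

\section{Introduction}

\subsection{Partition polynomials}
Let $d(n,k)$ be the number of partitions of $n$ into $k$ distinct parts and put $Q_n(w):=\sum_k d(n,k)w^k$. Then
\begin{equation}\label{gf}
F(w,q):=\prod_{m=1}^\infty(1+wq^m)=\sum_{n=0}^\infty Q_n(w)q^n \qquad (|q|<1).
\end{equation}
For example, $Q_6(w)=w+2w^2+w^3$ and $Q_{14}(w)=w+6w^2+10w^3+5w^4$. The degree of $Q_n$ is asymptotic to $\sqrt{2n}$.

The \emph{zero attractor} of a sequence of polynomials is the limit of their zero sets in the Hausdorff metric on the Riemann sphere. For unrestricted partitions, where \eqref{gf} is replaced by $\prod(1-wq^m)^{-1}$, Stanley asked what this limit is. Boyer and Goh \cite{BG} found that it consists of the unit circle together with a network of curves inside the disc, defined by the dilogarithm. Boyer and Parry \cite{BP} extended this to parts in arithmetic progressions. The underlying asymptotics go back to Wright \cite{Wr}, and Parry \cite{Pa} obtained them for general products $\prod(1-wq^m)^{-a_m}$ with $|w|<1$. For unrestricted partitions with $w$ a root of unity, see Bridges, Franke and Garnowski \cite{BFG}.

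Bridges, Craig, Folsom and Rolen \cite[Sect.~3.1]{BCFR} ask for the zero attractors of several further products, among them \eqref{gf}. On and near the positive axis $Q_n(w)$ is well understood from the work of Szekeres \cite{Sz} and Hwang \cite{Hw}. Two new features appear in the rest of the plane. First, many zeros of $Q_n$ lie outside the unit disc, where $F(w,\cdot)$ has infinitely many zeros and its size depends on every branch of the dilogarithm. Second, for $-1<w<0$ the function $F(w,\cdot)$ is bounded, and no root of unity dominates the others.

\subsection{Main results}
Let $\li$ be the principal branch of the dilogarithm and set $\Omega:=\C-(-\infty,0]$. We will see that $-\li(-w)\in\Omega$ for $w\in\Omega$, so we may use principal square roots to define
\begin{equation}\label{defs}
V(w):=-\li(-w),\qquad \Lambda(w):=\sqrt{V(w)},\qquad a(w):=\Re\Lambda(w).
\end{equation}
The function $a$ extends continuously to $\C$ and vanishes exactly on $[-1,0]$. For $x\ge0$ put
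\[
\beta(x):=\Re\sqrt{\li(x)},
\]
where either boundary value of $\li$ may be used when $x>1$.

\begin{theorem}\label{attr}
The zero attractor of the polynomials $Q_n$ is $(-\infty,0]\cup\{\infty\}$. The counting measure of the zeros of $Q_n$, divided by $\sqrt n$, converges weakly to the measure $\nu$ on $(-\infty,0]$ given by
\[
\nu\bigl([-x,0]\bigr)=\frac2\pi\,\beta(x)\qquad(x\ge0).
\]
\end{theorem}

Zeros are always counted with multiplicity. We have $\beta(1)=\pi/\sqrt6$ and $\beta(\infty)=\pi/\sqrt2$. Hence $\nu$ accounts for all but $o(\sqrt n)$ of the zeros, and the proportion of zeros in the unit disc tends to $1/\sqrt3$.

Theorem \ref{attr} comes from the next result. Write
\[
M_n(w):=\frac{\Lambda(w)^{1/2}}{2\sqrt\pi\,(1+w)^{1/2}}\,\frac{e^{2\sqrt n\,\Lambda(w)}}{n^{3/4}}\qquad(w\in\Omega).
\]
Near a point of $(-\infty,-1)$, let $\Lambda_\pm$ and $M_n^\pm$ be the analytic continuations of $\Lambda$ and $M_n$ from the half-planes $\pm\Im w>0$.

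\begin{theorem}\label{asym}
Uniformly on compact subsets of $\Omega$,
\begin{equation}\label{one}
Q_n(w)=M_n(w)\bigl(1+O(n^{-1/2})\bigr).
\end{equation}
Every point of $(-\infty,-1)$ has a complex neighborhood on which, uniformly,
\begin{equation}\label{two}
Q_n(w)=M_n^+(w)\bigl(1+O(n^{-1/2})\bigr)+M_n^-(w)\bigl(1+O(n^{-1/2})\bigr).
\end{equation}
\end{theorem}

Near $(-1,0)$ we write $w=-x$. For $|x|<1$, $\Re x>0$ and $k\ge1$, define
\begin{gather*}
r_k(x):=\frac{\sqrt{\li(x^k)}}{k},\qquad
\sigma_{h/k}(x):=\sum_{j\ge1,\ k\nmid j}\frac{x^j}{2j}\cot\frac{\pi jh}{k},\\
B_k(n,x):=\sum_{0\le h<k,\ (h,k)=1}\cos\Bigl(\frac{2\pi nh}{k}+\sigma_{h/k}(x)\Bigr).
\end{gather*}
Here $r_k$ is the holomorphic branch that is positive on $(0,1)$. It exists because $\li(u)/u\ne0$ for $|u|<1$. Let $J_1$ be the usual Bessel function.

\begin{theorem}\label{bessel}
Every point of $(0,1)$ has a complex neighborhood on which, uniformly,
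\begin{equation}\label{bes}
\sqrt{1-x}\;Q_n(-x)=-\frac1{\sqrt n}\sum_{k=1}^\infty B_k(n,x)\,r_k(x)\,J_1\bigl(2\sqrt n\,r_k(x)\bigr)
+O\Bigl(\frac{e^{2\sqrt n\,a(-x)}}{n}\Bigr).
\end{equation}
\end{theorem}

For real $x$ the error in \eqref{bes} is $O(1/n)$, while for each fixed $k$ the corresponding term oscillates on the scale $n^{-3/4}$. Whether the zeros are real depends on the size of
\[
S(n,x):=\sum_{k=2}^\infty|B_k(n,x)|\Bigl(\frac{r_k(x)}{r_1(x)}\Bigr)^{1/2}\qquad(0<x<1).
\]

\begin{theorem}\label{real}
Let $K\subset\C-[-1,0]$ be compact, and let $0<x_0<1$ and $\varepsilon>0$.
\begin{enumerate}
\item For all large $n$, the zeros of $Q_n$ in $K$ are real and simple.
\item There is a $\delta>0$ such that the zeros of $Q_n$ in the disc $|w+x_0|<\delta$ satisfy $\Im w=O(n^{-1/2})$, and are real and simple for all large $n$ with $S(n,x_0)\le1-\varepsilon$.
\item For each $\delta>0$ there is a $c>0$ such that $Q_n$ has at least $c\sqrt n$ non-real zeros in $|w+x_0|<\delta$ for all large $n$ with $S(n,x_0)\ge1+\varepsilon$.
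\end{enumerate}
\end{theorem}

Both alternatives occur. We show that $\sup_nS(n,x)<1$ for $x\le1/40$, and that $\inf_nS(n,x)>1$ for $x$ close to $1$.

\begin{cor}\label{nonreal}
There is a $c>0$ such that $Q_n$ has at least $c\sqrt n$ non-real zeros for all large $n$. In particular, only finitely many $Q_n$ are real-rooted.
\end{cor}

\subsection{Method of proof}
Put
\begin{equation}\label{wk}
w^{[k]}:=-(-w)^k,\qquad\text{so that}\qquad\prod_{\zeta^k=1}(1+\zeta w)=1+w^{[k]}.
\end{equation}
In the circle method, a primitive $k$th root of unity has growth rate $a(w^{[k]})/k$. Section \ref{sec-pre} shows, by the maximum principle, that $k=1$ gives the largest rate whenever $w\notin[-1,0]$. In Section \ref{sec-est} we bound $F(w,q)$ in terms of an integral along a logarithmic spiral. For $|w|>1$ the spiral may reach any branch of the dilogarithm, and we prove that the principal branch gives the maximum. (Spiral branch cuts are used for related products by Folsom, Males, Rolen and Storzer \cite{FMRS}.) Theorems \ref{attr}, \ref{asym} and \ref{real}(i) then follow in Section \ref{sec-sad} by the saddle-point method.

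Section \ref{sec-res} treats $w=-x$ near $(-1,0)$. For real $x$, the function $\sqrt{1-x}\,F(-x,q)$ is a singular inner function of $q$ with a point mass at every root of unity. A single point mass gives Taylor coefficients that oscillate on the scale $n^{-3/4}$; see Newman and Shapiro \cite{NS}. We approximate our function by one with finitely many singularities on the sphere and use the fact that its residues sum to zero. For rational functions this is the argument behind Sylvester's waves, as in O'Sullivan \cite[Thm.~2.1]{OS}. Here the singularities are essential, and their residues produce the Bessel functions in \eqref{bes}.

\section{Preliminary material}\label{sec-pre}

\subsection{The square root of the dilogarithm}
We refer to \cite{Za} for the standard properties of $\li$. The formula
\begin{equation}\label{vint}
V(w)=\int_0^w\log(1+u)\,\frac{du}u=\int_0^1\log(1+sw)\,\frac{ds}s
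\end{equation}
shows that $\Im V(w)$ has the sign of $\Im w$, and that $V(w)>0$ for $w>0$. So $\Lambda$ is holomorphic in $\Omega$, and $a$ is positive and harmonic there. On $(-\infty,0]$ the function $\Lambda$ has continuous boundary values from above and from below, and these are conjugate. Hence $a$ extends continuously to $\C$. By a \emph{value of $\Lambda$ at $w$} we mean $\Lambda(w)$ if $w\in\Omega$, and either boundary value otherwise. Note that $\beta(x)=\Im\Lambda(-x+i0)$.

We often use the identity
\begin{equation}\label{square}
\Re\frac{(a+ib)^2}{1+iy}=a^2-\frac{(ay-b)^2}{1+y^2}\qquad(a,b,y\in\R).
\end{equation}
For $w=e^{L+i\theta}$ with $L\ge0$ and $|\theta|\le\pi$, the inversion formula for $\li$ reads
\begin{equation}\label{inv}
V(w)=\frac{(L+i\theta)^2}2+\gamma+i\eta,\qquad\text{where}\qquad\gamma+i\eta:=\frac{\pi^2}6+\li(-1/w).
\end{equation}
The cases $\theta=\pm\pi$ give the two boundary values. Since $\Re\li\ge-\pi^2/12$ on the closed unit disc, we have
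\begin{equation}\label{ge}
\gamma\ge\frac{\pi^2}{12},\qquad 0\le\eta\le\frac{\pi^2}6e^{-L}\qquad(0\le\theta\le\pi).
\end{equation}
It also follows from \eqref{inv} that
\begin{equation}\label{infty}
a(w)=\frac{\log|w|}{\sqrt2}+o(1)\qquad(w\to\infty).
\end{equation}

\begin{lemma}\label{outer}
Let $w=e^{L+i\theta}$ with $L>0$ and $0\le\theta\le\pi$. Write $\Lambda(w)=a+ib$, taking the value from above if $\theta=\pi$. Then $a>L/\sqrt2$. Moreover, the numbers
\[
\lambda:=1-\frac{L^2}{2a^2}\in(0,1),\qquad\psi:=\theta-\frac{Lb}a
\]
satisfy $-\pi\lambda<\psi\le\theta\lambda$.
\end{lemma}

\begin{proof}
Take $y=\theta/L$ in \eqref{square} and use \eqref{inv}. This gives
\begin{equation}\label{alow}
a^2\ge\Re\frac{V(w)}{1+iy}=\frac{L^2}2+\frac{L(\gamma L+\eta\theta)}{L^2+\theta^2}>\frac{L^2}2.
\end{equation}
The imaginary part of \eqref{inv} is $2ab=L\theta+\eta$, and so
\[
\psi=\theta\lambda-\frac{L\eta}{2a^2}\le\theta\lambda.
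\]
By \eqref{ge} we have $2\pi\gamma>\eta L$. Therefore \eqref{alow} implies
\[
\pi(2a^2-L^2)\ge L\,\frac{2\pi\gamma L+2\pi\eta\theta}{L^2+\theta^2}>L\eta.
\]
This says that $L\eta/(2a^2)<\pi\lambda$, and hence $\psi>-\pi\lambda$.
\end{proof}

In particular $a>0$ on $(-\infty,-1)$. On $[-1,0]$ we have $V\le0$ and $a=0$.

\begin{lemma}\label{sub}
The function $\beta$ has positive derivative on $(0,1)\cup(1,\infty)$ and tends to $\pi/\sqrt2$ at infinity. The function $a$ is subharmonic on $\C$, and $\Delta a=\pi\nu$ for the measure $\nu$ of Theorem \ref{attr}.
\end{lemma}

\begin{proof}
On $(0,1)$ we have $\beta=\sqrt{\li}$, so $\beta'>0$. Let $x=e^L>1$. Taking $\theta=\pi$ in \eqref{inv} gives $\eta=0$ and
\begin{equation}\label{ab}
2a(-x)\beta(x)=\pi\log x.
\end{equation}
With \eqref{infty} this gives the limit of $\beta$. On the upper side of the cut, $dV/dL=\log(e^L-1)+i\pi$. Thus
\[
\frac{d\beta}{dL}=\Im\frac{\log(e^L-1)+i\pi}{2(a+i\beta)}=\frac{\pi a-\beta\log(e^L-1)}{2(a^2+\beta^2)}.
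\]
This is positive, because $\beta\log(e^L-1)<\beta L=\pi L^2/(2a)<\pi a$ by Lemma \ref{outer}.

By the Cauchy--Riemann equations, the derivative of $a$ at $w=-x\ne0,-1$ in either direction normal to the axis is $\beta'(x)>0$. Hence $a=\max(\Re\Lambda_+,\Re\Lambda_-)$ near each point of $(-\infty,-1)$. At points of $[-1,0]$ the sub-mean value inequality holds because $a$ vanishes there and is nonnegative everywhere. So $a$ is subharmonic. Its Laplacian is supported on $(-\infty,0]$, has density $2\beta'(x)$ away from $0$ and $-1$, and has no atoms because $a$ is finite.
\end{proof}

\subsection{Comparing the roots of unity}

\begin{prop}\label{dom}
Let $k\ge2$. Then $a(w^{[k]})\le k\,a(w)$ for all $w\in\C$, with strict inequality if $w\notin[-1,0]$.
\end{prop}

\begin{proof}
The function $f(w):=a(w^{[k]})-k\,a(w)$ is continuous on $\C$. It is subharmonic on $\Omega$ by Lemma \ref{sub}, and it tends to $0$ at infinity by \eqref{infty}. It vanishes on $[-1,0]$. For $x>1$, equation \eqref{ab} and Lemma \ref{sub} give
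\[
f(-x)=\frac{k\pi\log x}2\Bigl(\frac1{\beta(x^k)}-\frac1{\beta(x)}\Bigr)<0.
\]
By the maximum principle, $f\le0$ on $\Omega$. Since $f$ is not identically zero, $f<0$ on $\Omega$.
\end{proof}

\section{Estimates for the product $F(w,q)$}\label{sec-est}

\subsection{An integral along spirals}
For $w\in\C$ and $y\in\R$ set
\[
I(w,y):=\int_0^\infty\log\bigl|1+we^{-(1+iy)s}\bigr|\,ds.
\]

\begin{prop}\label{spiral}
We have $I(w,y)\le a(w)^2$. If $w\notin[-1,0]$, then equality is possible only when $a(w)(1+iy)$ is a value of $\Lambda$ at $w$.
\end{prop}

\begin{proof}
Put $t=1+iy$. If $|w|\le1$, then $I(w,y)=\Re(V(w)/t)$ by \eqref{vint}, and the result follows from \eqref{square}.

Let $|w|>1$. After conjugating we may use the notation of Lemma \ref{outer}. The spiral meets the unit circle when $s=L$, at the point $e^{i\varphi}$ with $\varphi=\theta-Ly$. For $s<L$ write $\log|1+we^{-ts}|=L-s+\log|1+w^{-1}e^{ts}|$. Integrating over $s<L$ and $s>L$ separately gives
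\[
I(w,y)=\frac{L^2}2+\Re\frac{V(e^{i\varphi})+V(e^{-i\varphi})-V(1/w)}{t}.
\]
Choose $m\in\Z$ with $|\varphi-2\pi m|\le\pi$. By \eqref{inv} we have $V(e^{i\varphi})+V(e^{-i\varphi})=\pi^2/6-(\varphi-2\pi m)^2/2$. Therefore
\[
I(w,y)=\frac{L^2}2+\Re\frac{\gamma+i\eta}t-\frac{(\varphi-2\pi m)^2}{2(1+y^2)}
=\Re\frac{V(w)}t+\frac{\varphi^2-(\varphi-2\pi m)^2}{2(1+y^2)},
\]
where the second equality uses \eqref{square} for $L+i\theta$. Now apply \eqref{square} to $a+ib$, substitute $\varphi=\psi-(L/a)(ay-b)$ and complete the square. We obtain
\begin{equation}\label{sheets}
(1+y^2)\bigl(a^2-I(w,y)\bigr)=\Bigl(ay-b+\frac{\pi mL}a\Bigr)^2+2\pi m(\pi\lambda m-\psi).
\end{equation}
By Lemma \ref{outer} the last term is nonnegative, and it can vanish only if $m=0$, or if $m=1$ and $\theta=\pi$. In the first case the square vanishes only for $ay=b$. In the second case $\pi L/a=2b$ by \eqref{ab}, so the square vanishes only for $ay=-b$.
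\end{proof}

\subsection{Upper bounds on circles}

\begin{prop}\label{minor}
Let $w_0\notin[-1,0]$, $a_0:=a(w_0)$ and $\rho>0$. There is a $\delta>0$ such that
\[
\tau\log\bigl|F(w,e^{-\tau(1+iy)})\bigr|\le a_0^2-\delta
\]
whenever $|w-w_0|<\delta$, $0<\tau<\delta$, $|\tau y|\le\pi$, and $a_0(1+iy)$ has distance at least $\rho$ from each value of $\Lambda$ at $w_0$.
\end{prop}

\begin{proof}
Suppose not. Then there are $w_j\to w_0$, $\tau_j\to0$ and $y_j$ satisfying the last two conditions such that
\begin{equation}\label{contra}
\liminf_{j\to\infty}\tau_j\log|F(w_j,q_j)|\ge a_0^2,\qquad q_j:=e^{-\tau_j(1+iy_j)}.
\end{equation}
Let $\langle\cdot\rangle$ denote reduction modulo $2\pi$ into $(-\pi,\pi]$. Pass to a subsequence along which $\langle\ell\tau_jy_j\rangle/\tau_j$ has a limit in $[-\infty,\infty]$ for every $\ell\in\Z$. The integers $\ell$ with a finite limit form a subgroup $k\Z$ with $k\ge0$. The limit is additive on this subgroup, so it equals $\ell y$ for some real $y$. If $k=1$ then $y_j\to y$.

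Consider the measures $\mu_j:=\tau_j\sum_{m\ge1}|q_j|^m\delta_{q_j^m}$ on the closed unit disc. For integers $r,r'\ge0$,
\[
\int u^r\,\overline u^{\,r'}d\mu_j(u)=\frac{\tau_j}{e^{(r+r'+1)\tau_j+i(r-r')\tau_jy_j}-1}.
\]
This tends to $1/\bigl(r+r'+1+i(r-r')y\bigr)$ if $r-r'\in k\Z$, and to $0$ otherwise. Let $d\zeta$ be the uniform probability measure on the $k$th roots of unity, or on the unit circle if $k=0$. The limits above are the moments of the image $\mu$ of $e^{-s}ds\,d\zeta$ under $(s,\zeta)\mapsto\zeta e^{-(1+iy)s}$, where $s\ge0$. By the Stone--Weierstrass theorem, $\mu_j\to\mu$ weakly.

Define $p(w,u):=|u|^{-1}\log|1+wu|$ for $u\ne0$, and $p(w,0):=|w|$. Then $p(w,u)\le|w|$, and $p$ is upper semicontinuous in $(w,u)$. Also $\tau_j\log|F(w_j,q_j)|=\int p(w_j,u)\,d\mu_j(u)$. Hence
\[
\limsup_{j\to\infty}\tau_j\log|F(w_j,q_j)|\le\int p(w_0,u)\,d\mu(u)=
\begin{cases}I(w_0^{[k]},y)/k^2&\text{if }k\ge1,\\[2pt] (\log^+|w_0|)^2/2&\text{if }k=0,\end{cases}
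\]
by \eqref{wk} and Jensen's formula. In each case the right side is less than $a_0^2$. For $k=1$ this is Proposition \ref{spiral}. For $k\ge2$ it follows from Propositions \ref{spiral} and \ref{dom}. For $k=0$ it follows from $a_0>0$ and Lemma \ref{outer}. This contradicts \eqref{contra}.
\end{proof}

\subsection{Euler--Maclaurin summation}

\begin{prop}\label{major}
Let $w_0\notin[-1,0]$ and let $\Lambda_0$ be a value of $\Lambda$ at $w_0$. Uniformly for $(w,T)$ near $(w_0,\Lambda_0)$,
\[
F\bigl(w,e^{-T/\sqrt n}\bigr)=(1+w)^{-1/2}\,e^{\sqrt n\,V(w)/T}\bigl(1+O(n^{-1/2})\bigr).
\]
If $w_0<-1$, then $V(w)$ and $(1+w)^{-1/2}$ are continued from the half-plane that gives $\Lambda_0$.
\end{prop}

\begin{proof}
We first check that $w_0e^{-s\Lambda_0}\notin(-\infty,-1]$ for $s>0$. This is clear if $|w_0|\le1$. Otherwise we may conjugate and use the notation of Lemma \ref{outer}. While the curve has modulus at least $1$, its argument moves linearly from $\theta$ to $\psi\in(-\pi,\pi)$. This proves the claim, and shows that the curve starts into the upper half-plane when $\theta=\pi$.

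Since $w_0\ne-1$, the function $1+we^{-sT}$ is bounded away from $0$ for $s\ge0$ and $(w,T)$ near $(w_0,\Lambda_0)$. Let $g(s)$ be its continuous logarithm with $g(\infty)=0$. Then $g(0)=\log(1+w)$ and $\int_0^\infty g(s)\,ds=V(w)/T$, with the stated branches. Moreover $g''(s)\ll e^{-s\Re T}$. Euler--Maclaurin summation gives
\[
\sum_{m=1}^\infty g\Bigl(\frac m{\sqrt n}\Bigr)=\sqrt n\int_0^\infty g(s)\,ds-\frac{g(0)}2+O\Bigl(\frac1{\sqrt n}\int_0^\infty|g''(s)|\,ds\Bigr),
\]
and we exponentiate.
\end{proof}

\section{Asymptotics away from $[-1,0]$}\label{sec-sad}

\subsection{The saddle-point method}

\begin{proof}[\bf Proof of Theorem \ref{asym}]
Fix $w_0\notin[-1,0]$ and put $a_0=a(w_0)$. It suffices to treat $w$ in a small neighborhood of $w_0$. By Cauchy's formula,
\begin{equation}\label{cauchy}
Q_n(w)=\frac1{2\pi i\sqrt n}\int_{a_0-i\pi\sqrt n}^{a_0+i\pi\sqrt n}F\bigl(w,e^{-T/\sqrt n}\bigr)e^{\sqrt n\,T}\,dT.
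\end{equation}
There is one value $\Lambda_0$ of $\Lambda$ at $w_0$ if $w_0\in\Omega$, and there are two distinct values if $w_0<-1$. They lie on the line of integration. Choose $\rho>0$ so small that the discs $|T-\Lambda_0|\le2\rho$ are disjoint, lie in $\Re T>0$, and are covered by Proposition \ref{major}. Apply Proposition \ref{minor} with $\tau=a_0/\sqrt n$. It shows that the part of \eqref{cauchy} outside the segments $[\Lambda_0-i\rho,\Lambda_0+i\rho]$ is
\begin{equation}\label{err}
O\bigl(e^{(2a_0-\delta/a_0)\sqrt n}\bigr).
\end{equation}

Consider one such segment, and let $\Lambda=\Lambda(w)$ be the branch with value $\Lambda_0$ at $w_0$. Replace the segment by the polygonal path with vertices $\Lambda_0-i\rho$, $\Lambda-i\rho$, $\Lambda+i\rho$, $\Lambda_0+i\rho$. By Proposition \ref{major} the integrand on this path is
\[
(1+w)^{-1/2}e^{2\sqrt n\,\Lambda}\exp\Bigl(\sqrt n\,\frac{(T-\Lambda)^2}T\Bigr)\bigl(1+O(n^{-1/2})\bigr).
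\]
On the middle piece, $T=\Lambda+is$ and
\[
\Re\frac{(T-\Lambda)^2}T=-\frac{s^2\Re\Lambda}{|\Lambda+is|^2}\le-cs^2
\]
for a constant $c>0$. By continuity the left side is at most $-c\rho^2/2$ on the other two pieces, if $w$ is close enough to $w_0$. Laplace's method gives, uniformly in $w$,
\[
\int_{-\rho}^{\rho}\exp\Bigl(-\frac{\sqrt n\,s^2}{\Lambda+is}\Bigr)\bigl(1+O(n^{-1/2})\bigr)\,ds=\frac{\sqrt{\pi\Lambda}}{n^{1/4}}\bigl(1+O(n^{-1/2})\bigr).
\]
So the segment contributes $M_n(w)(1+O(n^{-1/2}))$ to \eqref{cauchy}, with the corresponding branch of $M_n$. Finally, $\Re\Lambda>a_0-\delta/(4a_0)$ for $w$ near $w_0$, so this error term absorbs \eqref{err}.
\end{proof}

\subsection{Proofs of Theorems \ref{attr} and \ref{real}(i)}

\begin{proof}[\bf Proof of Theorem \ref{attr}]
The functions $n^{-1/2}\log|Q_n|$ are subharmonic on $\C$. By \eqref{one} they converge to $2a$ locally uniformly on $\Omega$. They are also locally uniformly bounded above on $\C$, since $|Q_n(w)|\le Q_n(R)$ for $|w|\le R$. A sequence of subharmonic functions with such bounds either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Thm.~4.1.9]{Ho}. Applying this to every subsequence shows that $n^{-1/2}\log|Q_n|\to2a$ in $L^1_{\rm loc}(\C)$.

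Now apply $\Delta/(2\pi)$ and use Lemma \ref{sub}. The normalized counting measures converge to $\nu$ against compactly supported continuous functions. Their total masses tend to $\sqrt2=\nu(\C)$, so the convergence is weak.

Since $\beta$ is strictly increasing, every disc centered on $(-\infty,0]$ has positive $\nu$-measure, and so contains a zero of $Q_n$ for all large $n$. By \eqref{one}, a compact subset of $\Omega$ contains no zeros for large $n$. These two facts identify the attractor.
\end{proof}

The next lemma is used here and in Section \ref{sec-res}.

\begin{lemma}\label{hur}
Suppose that holomorphic functions $f_n$, real on the real axis, converge locally uniformly on $\C$ to a function whose zeros are real and simple. If $f_n(\xi_n)=0$ and the $\xi_n$ are bounded, then $\xi_n$ is a real simple zero of $f_n$ for all large $n$.
\end{lemma}

\begin{proof}
Each limit point $\xi$ of the $\xi_n$ is a real simple zero of the limit function. By Hurwitz's theorem, a small disc centered at $\xi$ contains exactly one zero of $f_n$ for large $n$. That zero must equal its conjugate.
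\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{real}(i)]
Suppose that $Q_n$ has a non-real or multiple zero $w_n\in K$ for infinitely many $n$. By \eqref{one} we may assume that $w_n\to w_0<-1$. Then \eqref{two} forces $|M_n^+(w_n)|\asymp|M_n^-(w_n)|$. As in the proof of Lemma \ref{sub},
\[
\Re\bigl(\Lambda_+(w_n)-\Lambda_-(w_n)\bigr)=\bigl(2\beta'(-w_0)+o(1)\bigr)\Im w_n,
\]
and hence $\Im w_n=O(n^{-1/2})$.

Put $u_n=\Re w_n$, and pass to a subsequence along which $M_n^+(u_n)/|M_n^+(u_n)|\to e^{i\phi}$. Write $2\Lambda_+'(w_0)=\kappa+i\omega$, so that $\omega=-2\beta'(-w_0)\ne0$. By \eqref{two},
\[
\frac{Q_n(u_n+\xi/\sqrt n)}{|M_n^+(u_n)|}\longrightarrow2e^{\kappa\xi}\cos(\omega\xi+\phi)
\]
locally uniformly in $\xi$. Lemma \ref{hur} with $\xi_n=i\sqrt n\,\Im w_n$ gives a contradiction.
\end{proof}

\section{Asymptotics near $(-1,0)$}\label{sec-res}

\subsection{Behavior at the roots of unity}
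Fix $0<x_0<R<1$. Let $x$ range over a small disc $U$ centered at $x_0$, on which $|x|\le R$ and $\Re x>0$. In this section $a$ means $a(-x)$, the integer $n$ is large, and implied constants depend only on $x_0$ and $R$. The definition of $r_k$ and Proposition \ref{dom} give
\begin{equation}\label{rk}
r_k(x)\ll R^{k/2},\qquad|\Im r_k(x)|=\frac{a(-x^k)}k\le a.
\end{equation}
Since $r_1'(x_0)>0$, we have $a=|\Im r_1(x)|\asymp|\Im x|$ if $U$ is small. Also $|\Im x^j|\le jR^{j-1}|\Im x|$, and $|\cot(\pi jh/k)|\le k$ when $(h,k)=1$ and $k\nmid j$. So there is a constant $C$ with
\begin{equation}\label{sig}
|\Im\sigma_{h/k}(x)|\le Cka.
\end{equation}
We now shrink $U$ so that
\begin{equation}\label{small}
e^{Ca}\le R^{-1/8}\qquad(x\in U).
\end{equation}

Expanding the logarithm of \eqref{gf} shows that
\begin{equation}\label{inner}
E(q):=\sqrt{1-x}\,F(-x,q)=\exp\Bigl(-\sum_{j=1}^\infty\frac{x^j}{2j}\,\frac{1+q^j}{1-q^j}\Bigr).
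\end{equation}
Put $N:=\lceil(\log n)^2\rceil$, and define $E_N(q)$ by keeping only the terms $j\le N$ in \eqref{inner}. Then $E_N$ is holomorphic on the Riemann sphere, except at the roots of unity of order at most $N$.

\begin{lemma}\label{local}
Let $(h,k)=1$, $\zeta=e^{2\pi ih/k}$ and $0<|t|\le2/(kN)$. Then $E_N$ is holomorphic at $\zeta e^{-t}$, and
\[
E_N(\zeta e^{-t})=\exp\Bigl(-\frac{r_k(x)^2}t-i\sigma_{h/k}(x)+O\Bigl(k^2|t|+\frac{R^N}{|t|}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
For $q=\zeta e^{-t}$ we have $(1+q^j)/(1-q^j)=\coth(jt/2-\pi ijh/k)$, and $|jt/2|\le1/k$ for $j\le N$. If $k\mid j$, this equals $2/(jt)+O(j|t|)$. If $k\nmid j$, the argument of $\coth$ has distance at least $(\pi-1)/k$ from $\pi i\Z$, and the value is $i\cot(\pi jh/k)+O(jk^2|t|)$.

Multiply by $-x^j/(2j)$ and sum over $j\le N$. Extending the two main sums to all $j$ costs $O(R^N/|t|+kR^N)=O(R^N/|t|)$. The result follows since $\sum_{k\mid j}x^j/j^2=r_k(x)^2$.
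\end{proof}

\begin{lemma}\label{trunc}
The coefficients of $q^n$ in $E$ and $E_N$ differ by $O(n^{-1}e^{2a\sqrt n})$.
\end{lemma}

\begin{proof}
Let $|q|=e^{-\tau}$ with $\tau:=\max(a/\sqrt n,1/n)$. By Dirichlet's approximation theorem we can write $q=\zeta e^{-t}$, where $\zeta$ has order $k\le4N$, $\Re t=\tau$ and $|\Im t|\le\pi/(2kN)$. Then $1/n\le|t|\le2/(kN)$, so the error term in Lemma \ref{local} is $O(1)$. By \eqref{square} and \eqref{rk} we have $\Re(-r_k^2/t)\le a^2/\tau$. With \eqref{sig} and \eqref{small} this gives
\[
E_N(q)\ll R^{-N/2}e^{a^2/\tau}.
\]
The terms of \eqref{inner} with $j>N$ sum to $O(nR^N)$. Hence $E(q)-E_N(q)\ll nR^{N/2}e^{a^2/\tau}$. Now use Cauchy's estimate, noting that $a^2/\tau+n\tau\le2a\sqrt n+1$ and $R^{N/2}\ll n^{-2}$.
\end{proof}

\subsection{Summing the residues}
We need the following standard facts about $J_1$; see \cite{Ol}:
\begin{align}
\res_{t=0}\,e^{nt-r^2/t}&=-\frac r{\sqrt n}J_1(2\sqrt n\,r),\label{j1}\\
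J_1(z)&\ll|z|^{-1/2}e^{|\Im z|}&&(z\ne0),\label{j2}\\
J_1(z)&=-\sqrt{\frac2{\pi z}}\Bigl(\cos\Bigl(z+\frac\pi4\Bigr)+O\Bigl(\frac{e^{|\Im z|}}{|z|}\Bigr)\Bigr)&&(\Re z\ge1).\label{j3}
\end{align}
By \eqref{rk}--\eqref{small} and \eqref{j2},
\begin{equation}\label{term}
n^{-1/2}B_k(n,x)\,r_k(x)\,J_1\bigl(2\sqrt n\,r_k(x)\bigr)\ll kR^{k/8}\,n^{-3/4}e^{2a\sqrt n}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{bessel}]
The residues of $E_N(q)q^{-n-1}dq$ on the sphere sum to zero, and the residue at infinity vanishes. Substituting $q=\zeta e^{-t}$ at each root of unity, we find that the coefficient of $q^n$ in $E_N$ equals
\begin{equation}\label{sumres}
\sum_{k=1}^N\ \sum_{\zeta\text{ of order }k}\zeta^{-n}\res_{t=0}\,E_N(\zeta e^{-t})e^{nt}.
\end{equation}
We compute each residue on the circle $|t|=\max(|r_k|/\sqrt n,1/n)$, which lies in the range of Lemma \ref{local}. On this circle
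\begin{equation}\label{oncircle}
E_N(\zeta e^{-t})e^{nt}=e^{-i\sigma_{h/k}(x)}\,e^{nt-r_k^2/t}\bigl(1+O(k^2n^{-1/2})\bigr).
\end{equation}

Suppose first that $|r_k|\ge n^{-1/2}$. Writing $t=r_ke^{i\phi}/\sqrt n$ gives $nt-r_k^2/t=2i\sqrt n\,r_k\sin\phi$, whose real part is at most $2a\sqrt n$. So the error in \eqref{oncircle} changes the residue by
\[
\ll\frac{|r_k|}{\sqrt n}\cdot\frac{k^2}{\sqrt n}\cdot e^{Cka}e^{2a\sqrt n}\ll k^2R^{3k/8}\,n^{-1}e^{2a\sqrt n}.
\]
If $|r_k|<n^{-1/2}$, then $|nt-r_k^2/t|\le2$ on the circle, and the change is
\[
\ll N^2n^{-3/2}e^{CNa}\ll N^2n^{-3/2}e^{2a\sqrt n}.
\]
The total error in \eqref{sumres} is therefore $O(n^{-1}e^{2a\sqrt n})$.

The main terms are evaluated by \eqref{j1}. Pairing $h$ with $-h$ shows that $\sum_he^{-2\pi inh/k-i\sigma_{h/k}(x)}=B_k(n,x)$. This gives the terms $k\le N$ of \eqref{bes}. The terms $k>N$ are absorbed by the error, by \eqref{term}. Lemma \ref{trunc} completes the proof.
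\end{proof}

To study the zeros, put
\[
P_n(x):=\sqrt{\pi(1-x)}\;n^{3/4}Q_n(-x).
\]
Combining \eqref{bes}, \eqref{j3} and \eqref{term} with dominated convergence gives the following form of the theorem.

\begin{cor}\label{cosine}
If $x_n\to x_0$ as $n\to\infty$ through any sequence, then
\[
P_n(x_n)=\sum_{k=1}^\infty B_k(n,x_0)\,r_k(x_0)^{1/2}\cos\Bigl(2\sqrt n\,r_k(x_n)+\frac\pi4\Bigr)+o\bigl(e^{2\sqrt n\,a(-x_n)}\bigr).
\]
The $k$th term of the series is $O\bigl(kR^{k/4}e^{2\sqrt n\,a(-x_n)}\bigr)$.
\end{cor}

\subsection{Real and non-real zeros}
Set
\[
\omega_k:=2r_k'(x_0)=\frac{-\log(1-x_0^k)}{x_0\sqrt{\li(x_0^k)}}.
\]
The function $-\log(1-u)/\li(u)$ increases on $(0,1)$, because the ratios of the corresponding Taylor coefficients increase. Hence $-\log(1-u)/\sqrt{\li(u)}$ is strictly increasing, and
\begin{equation}\label{freq}
\omega_1>\omega_2>\omega_3>\dots>0.
\end{equation}

Any infinite set of integers $n$ contains a sequence along which $n\bmod k$ is eventually constant for every $k$. Along such a sequence, let $\alpha_k$ be the eventual value of $B_k(n,x_0)r_k(x_0)^{1/2}$. Then $\alpha_k$ is real, $\alpha_1>0$, $\alpha_k\ll kR^{k/4}$, and
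\begin{equation}\label{slim}
S(n,x_0)\longrightarrow\frac1{\alpha_1}\sum_{k\ge2}|\alpha_k|.
\end{equation}
Suppose also that real numbers $u_n\to x_0$ satisfy $2\sqrt n\,r_k(u_n)+\pi/4\to\phi_k$ modulo $2\pi$ for every $k$. Apply Corollary \ref{cosine} to $x_n=u_n+\xi_n/\sqrt n$, for any bounded sequence $\xi_n$. This shows that
\begin{equation}\label{trig}
P_n\Bigl(u_n+\frac\xi{\sqrt n}\Bigr)\longrightarrow H(\xi):=\sum_{k=1}^\infty\alpha_k\cos(\omega_k\xi+\phi_k)
\end{equation}
locally uniformly for $\xi\in\C$.

\begin{proof}[\bf Proof of Theorem \ref{real}(ii)]
Let $x_n\to x_0$ be zeros of $P_n$, for $n$ in some infinite set. It suffices to show that $\sqrt n\,\Im x_n$ is bounded, and that $x_n$ is eventually real and simple if $S(n,x_0)\le1-\varepsilon$.

Suppose that $\sqrt n\,|\Im x_n|\to\infty$ along a subsequence. For each fixed $k$ we have $2|\Im r_k(x_n)|\sim\omega_k|\Im x_n|$. Divide the formula of Corollary \ref{cosine} by $e^{2\sqrt n\,a(-x_n)}$. The first term then tends in modulus to $r_1(x_0)^{1/2}/2$. The sum of the others tends to $0$, by \eqref{freq} and dominated convergence. This contradicts $P_n(x_n)=0$.

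Now suppose that $S(n,x_0)\le1-\varepsilon$, and that infinitely many $x_n$ are non-real or multiple. Take $u_n=\Re x_n$, and pass to a subsequence of these $n$ for which \eqref{slim} and \eqref{trig} hold. Then $\sum_{k\ge2}|\alpha_k|\le(1-\varepsilon)\alpha_1$, and so
\[
\bigl|H(\xi)-\alpha_1\cos(\omega_1\xi+\phi_1)\bigr|\le(1-\varepsilon)\,\alpha_1\cosh(\omega_1\Im\xi).
\]
The right side is less than $|\alpha_1\cos(\omega_1\xi+\phi_1)|$ on the vertical lines $\omega_1\Re\xi+\phi_1\in\pi\Z$, and also when $|\Im\xi|$ is large. So $H$ has no zeros on these lines, and by Rouch\'e's theorem it has exactly one zero between consecutive lines. By symmetry that zero is real. Lemma \ref{hur} now gives a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{real}(iii)]
Suppose the statement fails. Then there is a sequence of $n$ with $S(n,x_0)\ge1+\varepsilon$ along which $Q_n(-x)$ has $o(\sqrt n)$ non-real zeros in $|x-x_0|<\delta$. We may assume that \eqref{slim} holds, so that $\sum_{k\ge2}|\alpha_k|>\alpha_1$. Choose $\phi_1=0$ and $\phi_k\in\{0,\pi\}$ so that the series in \eqref{trig} is
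\[
H(\xi)=\alpha_1\cos(\omega_1\xi)-\sum_{k\ge2}|\alpha_k|\cos(\omega_k\xi).
\]
This function is real on the imaginary axis. We have $H(0)<0$, and $H(iy)>0$ for large $y$ by \eqref{freq}. Hence $H(iy_0)=0$ for some $y_0>0$.

For a large integer $M$, let $G_{n,M}$ be the set of real $u$ with $|u-x_0|\le1/M$ such that $2\sqrt n\,r_k(u)+\pi/4$ is within $1/M$ of $\phi_k$ modulo $2\pi$ for all $k\le M$. We claim that there is an $M>2/\delta$ with the following property: for all large $n$ in our sequence and all $u\in G_{n,M}$, the function $P_n$ has a zero $x$ with
\begin{equation}\label{near}
\Bigl|x-u-\frac{iy_0}{\sqrt n}\Bigr|<\frac{y_0}{2\sqrt n}.
\end{equation}
Otherwise, letting $M\to\infty$ would give a subsequence of points $u_n$ that satisfy \eqref{trig} but have no such zero. This would contradict Hurwitz's theorem.

Fix this $M$, and let $(m_1,\dots,m_M)$ be a nonzero integer vector. Since $r_k(u)\sim u^{k/2}/k$ as $u\to0$, the analytic function $\Phi:=\sum_km_kr_k$ is not constant on $(0,1)$. So $\Phi'$ has finitely many zeros in $|u-x_0|\le1/M$, and the Riemann--Lebesgue lemma gives
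\[
\int_{x_0-1/M}^{x_0+1/M}e^{2i\sqrt n\,\Phi(u)}\,du\longrightarrow0.
\]
By Weyl's criterion, the vector $(2\sqrt n\,r_k(u))_{k\le M}$ becomes equidistributed modulo $2\pi$ as $u$ ranges over this interval. Hence the measure of $G_{n,M}$ tends to a positive limit.

The zeros in \eqref{near} are non-real and lie in $|x-x_0|<\delta$. A given zero satisfies \eqref{near} for a set of $u$ of measure at most $y_0/\sqrt n$. So the number of these zeros is at least a positive constant times $\sqrt n$, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{nonreal}]
Let $x\to1^-$. Then $r_k(x)/r_1(x)\to1/k$. We have $|B_2(n,x)|=1$ and $B_3(n,x)=2\cos\bigl(2\pi n/3+\sigma_{1/3}(x)\bigr)$, where by Abel's theorem
\[
\sigma_{1/3}(x)\longrightarrow\frac1{2\sqrt3}\Bigl(1-\frac12+\frac14-\frac15+\cdots\Bigr)=\frac\pi{18}.
\]
For every integer $n$ we have $|\cos(2\pi n/3+\pi/18)|\ge\sin(\pi/9)>1/3$. Keeping only the terms $k=2,3$ of $S(n,x)$ therefore gives
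\[
\liminf_{x\to1^-}\ \inf_nS(n,x)\ge\frac1{\sqrt2}+\frac2{3\sqrt3}>1.09.
\]
So Theorem \ref{real}(iii) applies to all large $n$ if $x_0$ is close enough to $1$.
\end{proof}

For the opposite alternative, note that $\li(x^k)\le x^{k-1}\li(x)$ and $|B_k(n,x)|\le k-1$ for $k\ge2$. If $0<x\le1/40$, then $x^{1/4}<2/5$, and for every $n$
\[
S(n,x)\le\frac1{\sqrt2}\sum_{k\ge2}(k-1)\Bigl(\frac25\Bigr)^{k-1}=\frac{10}{9\sqrt2}<1.
\]
By Theorem \ref{real}(ii), the zeros near each point of $[-1/40,0)$ are real and simple for all large $n$.

\section{Further remarks}

\begin{enumerate}
\item The series in Theorem \ref{bessel} is already accurate for small $n$. For $n=14$ and $x=1/2$, the left side of \eqref{bes} is $\sqrt2/32\approx0.044$. The first term on the right is about $0.066$, and the first seven terms sum to about $0.044$.

\item As $x\to1^-$, the phase $\sigma_{h/k}(x)$ tends to $\pi s(h,k)$, where $s(h,k)$ is the Dedekind sum. So $B_k(n,x)$ is a one-parameter deformation of the Kloosterman-type sum attached to Euler's product $F(-1,q)$.

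\item Theorem \ref{real} does not decide whether the zeros that tend to $0$, $-1$ or $\infty$ are real. By Theorem \ref{attr} there are only $o(\sqrt n)$ of them. The point $-1$ looks the most delicate, since the pentagonal number theorem gives $Q_n(-1)\in\{0,\pm1\}$.
\end{enumerate}

\end{document}
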